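# The full multifractal spectrum of the Wiener measure and of other Gaussian measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Helfter computed the multifractal spectrum of the Wiener measure, at the scale of order, on a σ-compact set of critical Hölder paths. We compute it on the whole path space and for every $L^p$ norm, together with the Hausdorff and packing orders of all joint level sets of the lower and upper local orders. We do the same for every Gaussian measure with a positive finite small ball exponent on a separable Banach space, and we prove their conjecture on fractional Brownian motion. For the Wiener measure we also find a second spectrum, carried by the constant in the critical gauge.

**Contents.** 1. Introduction · 2. Orders, small balls and entropy · 3. Level sets of a Gaussian measure · 4. Multifractal analysis of the Wiener measure and of fractional Brownian motion · 5. Questions and open problems

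## 1 Introduction

Multifractal analysis sorts points by the decay of the mass of small balls around them, and measures the resulting classes. For a Gaussian measure in infinite dimension, this mass typically decays like $\exp(-\varepsilon^{-\xi})$. Dimension is then replaced by *order*, a notion studied by Kloeckner [Klo] and Helfter [Hel].

Fan and Helfter [FH] began this analysis for the Wiener measure $W$ on $\Omega=\{x\in C([0,1]):x(0)=0\}$ with the uniform norm. They considered a set $\Omega^{\rm crit}$ of paths whose Hölder exponent matches the decay of their discrete quadratic variation. Their Theorem C states that the paths *of $\Omega^{\rm crit}$* with local order $\xi\ge2$ form a set of Hausdorff order $1+\xi/2$. On $\Omega$ this is only a lower bound. They asked whether it is sharp, conjectured a formula for fractional Brownian motion, and asked what happens in $L^p$ norms [FH, §§5.1–5.3].

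We answer these three questions. The proof in [FH] relies on independent increments. Ours relies on approximating the center of a ball by Cameron–Martin vectors, and needs neither path regularity nor σ-compactness.

The main results are Theorems A–E, stated below. Section 2 gathers the basic estimates. Section 3 treats general Gaussian measures, Section 4 treats Brownian and fractional Brownian paths, and Section 5 lists what remains open.

### 1.1 Orders and level sets

The lower and upper *growth orders* of a function $F\ge0$ are
$$\underline{\rm gr}\,F=\liminf_{\varepsilon\to0}\frac{\log^+F(\varepsilon)}{\log(1/\varepsilon)},\qquad \overline{\rm gr}\,F=\limsup_{\varepsilon\to0}\frac{\log^+F(\varepsilon)}{\log(1/\varepsilon)}.$$
Let $\mu$ be a Borel probability measure on a metric space. Balls are open, and we put $\psi_x(\varepsilon)=-\log\mu(B(x,\varepsilon))$. The *local orders* of $\mu$ at $x$ are $\underline{\rm ord}_\mu(x)=\underline{\rm gr}\,\psi_x$ and $\overline{\rm ord}_\mu(x)=\overline{\rm gr}\,\psi_x$. The level sets are
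$$\underline E(a)=\{\underline{\rm ord}_\mu=a\},\qquad \overline E(b)=\{\overline{\rm ord}_\mu=b\},\qquad E(a,b)=\underline E(a)\cap\overline E(b),\qquad E(\xi)=E(\xi,\xi).$$

Let $h_s(r)=\exp(-r^{-s})$, and let $\mathcal H^h$ and $\mathcal P^h$ be the Hausdorff and packing measures of a gauge $h$, as in [FH]. In particular, $\mathcal H^h$ is defined through diameters of arbitrary sets. The *Hausdorff and packing orders* of a nonempty set $A$ are
$${\rm ord}_HA=\inf\{s>0:\mathcal H^{h_s}(A)=0\},\qquad {\rm ord}_PA=\inf\{s>0:\mathcal P^{h_s}(A)=0\}.$$

### 1.2 The Wiener measure on the whole path space

**Theorem A.** *Let $1\le p\le\infty$, equip $\Omega$ with the $L^p$ norm, and let $\mu=W$. Then $E(a,b)$ is nonempty exactly when $2\le a\le b\le\infty$, and in that case*
$${\rm ord}_HE(a,b)=1+\frac a2,\qquad {\rm ord}_PE(a,b)=1+\frac b2 .$$

For $p=\infty$ and $a=b<\infty$, the lower bound is due to [FH], as is the restriction $a\ge2$ for $p=\infty$. Theorem A shows that the spectrum does not depend on $p$. The local order at a given path does depend on $p$, by Remark 4.2.

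### 1.3 Gaussian measures

Let $\mu$ be a centered Gaussian measure with full support on a separable Banach space $X$. Write $\underline\gamma$ and $\overline\gamma$ for its local orders at $0$.

**Theorem B.** *Suppose that $\underline\gamma=\overline\gamma=\gamma\in(0,\infty)$. Then $E(a,b)$ is nonempty exactly when $\gamma\le a\le b\le\infty$, and in that case*
$${\rm ord}_HE(a,b)=f_\gamma(a),\qquad{\rm ord}_PE(a,b)=f_\gamma(b),\qquad\text{where } f_\gamma(\xi)=\gamma\,\frac{2+\xi}{2+\gamma}.$$
*The same holds when $X$ is equipped with a weaker norm for which both local orders at $0$ still equal $\gamma$.*

Thus one exponent, measured at the origin, determines the whole spectrum. The spectrum remains affine even if this exponent does not exist. Let $K$ be the unit ball of the Cameron–Martin space. Let $\underline\beta,\overline\beta$ be its box orders, that is, the growth orders of the logarithm of its covering number.

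**Theorem C.** *Suppose only that $0<\overline\gamma<\infty$. Then $\overline E(\xi)$ is empty for $\xi<\overline\gamma$, while for $\overline\gamma\le\xi<\infty$,*
$${\rm ord}_H\overline E(\xi)=\Big(1+\frac\xi2\Big)\underline\beta,\qquad {\rm ord}_P\overline E(\xi)=\Big(1+\frac\xi2\Big)\overline\beta=f_{\overline\gamma}(\xi).$$
*For such $\xi$, the set $E(\xi)$ is either empty or has these same two orders.*

The empty case does occur (Remark 3.5).

Our Gaussian tools are classical. They are the estimate for shifted balls of Kuelbs, Li and Linde [KLL], in the form used by van der Vaart and van Zanten [VZ], and the entropy inequalities of Kuelbs and Li [KL]. See [LL, Mou] for later work on centered balls and [Der, DL] for $\mu$-typical centers.

For lower bounds, the closest work is by Matt, Riegler and Voigtlaender [MRV]. Using a class of sets stable under polynomially weighted series, they show that a closed bounded convex set has Hausdorff order equal to its lower box order. We also use weighted series. Level sets are not convex, however, and our weights must prescribe the mass of balls at every scale.

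### 1.4 Fractional Brownian motion

Let $W^H$ be the law on $\Omega$ of the fractional Brownian motion $B^H$ with Hurst index $H$.

**Theorem D.** *Let $G,H\in(0,1)$ and $1\le p\le\infty$. Equip $\Omega$ with the $L^p$ norm and let $\mu=W^G$.*

1. *The conclusion of Theorem B holds with $\gamma=1/G$, so that $f_\gamma(\xi)=(2+\xi)/(1+2G)$.*
2. *Almost surely, both local orders of $W^G$ at $B^H$ equal $\dfrac{1+2G}{\min(G,H)}-2$.*
3. *For $1/G\le\xi<\infty$, the set $E(\xi)\cap\Omega^{\rm crit}$ has Hausdorff order $(2+\xi)/(1+2G)$.*

For $p=\infty$, parts 2 and 3 are the conjecture of [FH, §5.2]. The case $G=1/2$, $p=\infty$ is proved in [FH].

### 1.5 A second spectrum

Return to $\mu=W$. For $\xi\ge2$ and $c>0$, let
$$E^c(\xi)=\{x\in\Omega:\ \varepsilon^\xi\psi_x(\varepsilon)\to c\ \text{ as }\varepsilon\to0\}\subset E(\xi).$$
To compare these sets, we define the *type*
$${\rm typ}_\xi A=\inf\{\theta>0:\ \mathcal H^h(A)=0\text{ for }h(r)=\exp(-\theta r^{-1-\xi/2})\}.$$

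**Theorem E.**

1. *In the uniform norm, for each $\xi>2$ there is $\Theta_\xi\in(0,\infty)$ such that ${\rm typ}_\xi E^c(\xi)=\Theta_\xi\sqrt c$ for all $c>0$.*
2. *In the $L^2$ norm,*
$${\rm typ}_2E^c(2)=\frac{16}{\pi^2}\big(\sqrt{8c}-1\big)\qquad(c>1/8).$$
*For $\xi>2$ and $c>0$, with $H=2/(2+\xi)$,*
$${\rm typ}_\xi E^c(\xi)=\frac{1+2H}{2\pi}\left(\frac{4(1+2H)\sin\pi H}{\pi H(1-H)}\right)^{1/(2H)}\sqrt{\xi c}.$$

So within a single level of the affine spectrum there is a strictly concave one.

## 2 Orders, small balls and entropy

### 2.1 Estimating orders

Hausdorff and packing orders are monotone and countably stable. They are bounded above by the lower and upper box orders respectively [Hel]. The growth orders of a monotone function can be computed along any sequence $r_n\to0$ with $\log r_{n+1}\sim\log r_n$.

For a Borel probability measure $\nu$, with outer measure $\nu^*$, put
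$$\Lambda_\nu(r)=-\log\sup\{\nu(U):U\text{ closed},\ {\rm diam}\,U\le r\}.$$
We use the following form of the mass distribution principle.

**Lemma 2.1.** *If $\nu^*(A)>0$, then ${\rm ord}_HA\ge\underline{\rm gr}\,\Lambda_\nu$ and ${\rm ord}_PA\ge\overline{\rm gr}\,\Lambda_\nu$.*

*Proof.* If $0<s<\underline{\rm gr}\,\Lambda_\nu$, then $\nu(U)\le h_s({\rm diam}\,U)$ for all small closed sets $U$. Hence $\mathcal H^{h_s}(A)\ge\nu^*(A)$.

Now let $0<s<s'<\overline{\rm gr}\,\Lambda_\nu$. Every countable cover of $A$ has a member $A'$ with $\nu^*(A')>0$. There are arbitrarily small $r$ with $\Lambda_\nu(r)\ge r^{-s'}$. For such $r$, a maximal $r/2$-separated subset of $A'$ has at least $\nu^*(A')\exp(r^{-s'})$ points. These are centers of disjoint balls of radius $r/4$, so the $h_s$-packing premeasure of $A'$ is infinite. Thus $\mathcal P^{h_s}(A)=\infty$. ∎

### 2.2 Shifted balls

Until the end of Section 3, $\mu$ is a centered Gaussian measure with full support on a separable Banach space $(X,\|\cdot\|_X)$. Balls and orders refer to a norm $\|\cdot\|\le\|\cdot\|_X$, and we assume $\overline\gamma<\infty$. The Cameron–Martin space $(\mathbb H,|\cdot|)$ is dense in $X$, and its closed unit ball $K$ is compact.

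Let $\Phi$ be the standard normal distribution function. We use three standard facts [Bog]:

- **(G1)** Anderson's inequality: $\mu(B(x,\varepsilon))\le\mu(B(0,\varepsilon))$.
- **(G2)** For $h\in\mathbb H$, $\mu(B(h,\varepsilon))\ge e^{-|h|^2/2}\mu(B(0,\varepsilon))$.
- **(G3)** The isoperimetric inequality: $\mu(A+tK)\ge\Phi(\Phi^{-1}(\mu(A))+t)$ for Borel $A$ and $t>0$.

Define
$$J_x(\varepsilon)=\inf\{|h|:h\in\mathbb H,\ \|x-h\|<\varepsilon\}.$$
This function is nonincreasing in $\varepsilon$, and
$$J_{x+y}(\varepsilon+\varepsilon')\le J_x(\varepsilon)+J_y(\varepsilon'),\qquad J_{\lambda x}(|\lambda|\varepsilon)=|\lambda|J_x(\varepsilon)\quad(\lambda\ne0).\tag{2.1}$$
The next two lemmas are known in substance [KLL, VZ, KL]. We prove the versions we need.

**Lemma 2.2.** *For $x\in X$, $\varepsilon>0$ and $0<\eta<1$,*
$$\max\{\psi_0(\varepsilon),\tfrac12J_x(\varepsilon)^2\}\le\psi_x(\varepsilon)\le\psi_0(\eta\varepsilon)+\tfrac12J_x((1-\eta)\varepsilon)^2.$$

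*Proof.* If $\|x-h\|<(1-\eta)\varepsilon$, then $B(h,\eta\varepsilon)\subset B(x,\varepsilon)$, so (G2) gives the upper bound. By (G1), $\psi_x\ge\psi_0$.

Let $0<R<J_x(\varepsilon)$. The open convex set $B(x,\varepsilon)$ misses $RK$. Hence some nonzero $\ell\in X^*$ satisfies $\ell\ge R\sup_K\ell$ on this ball. Since $\sup_K\ell>0$ is the standard deviation of $\ell$ under $\mu$, the ball has mass at most $\Phi(-R)\le e^{-R^2/2}$. ∎

### 2.3 Entropy of the Cameron–Martin ball

Let $e^{N(\delta)}$ be the largest cardinality of a subset of $K$ with mutual distances at least $\delta$. Then $K$ is covered by $e^{N(\delta)}$ balls of radius $\delta$ centered in $K$, and $N$ has growth orders $\underline\beta,\overline\beta$. Consequently,
$$RK+B(0,\varepsilon)\ \text{ is covered by }e^{N(\varepsilon/R)}\text{ balls of radius }2\varepsilon.\tag{2.2}$$

**Lemma 2.3.** *We have $\overline\beta=\dfrac{2\overline\gamma}{2+\overline\gamma}$ and $\underline\beta\ge\dfrac{2\underline\gamma}{2+\overline\gamma}$.*

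*Proof.* Balls of radius $\varepsilon$ centered on a $2\varepsilon$-separated subset of $RK$ are disjoint. So (G2) gives
$$N(2\varepsilon/R)\le R^2/2+\psi_0(\varepsilon).\tag{2.3}$$
If $R^2\ge2\psi_0(\varepsilon)$, then $\mu(B(0,\varepsilon))\ge\Phi(-R)$, and (G3) gives $\mu(RK+B(0,\varepsilon))\ge1/2$. By (2.2) and (G1), we then have $N(\varepsilon/R)\ge\psi_0(2\varepsilon)-\log2$.

Take $R=\varepsilon^{-g/2}$ with $g>\overline\gamma$. The two inequalities yield $\overline\gamma\le(1+g/2)\overline\beta\le g$ and $\underline\gamma\le(1+g/2)\underline\beta$. Let $g\downarrow\overline\gamma$. ∎

## 3 Level sets of a Gaussian measure

We first cover the level sets using (2.2). We then construct measures that are as spread out as these covers allow. Such a measure cannot charge a lower level, so it is enough to bound the local orders of its typical points from above.

### 3.1 Upper bounds

**Proposition 3.1.** *Let $0\le\xi<\infty$.*

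1. *The set $\{\overline{\rm ord}_\mu\le\xi\}$ has Hausdorff order at most $(1+\xi/2)\underline\beta$ and packing order at most $(1+\xi/2)\overline\beta$.*
2. *The set $\{\underline{\rm ord}_\mu\le\xi\}$ has Hausdorff order at most $(1+\xi/2)\overline\beta$.*

*Proof.* Fix $\zeta>\xi$ and let $A_n=\{x:\psi_x(e^{-n})\le e^{\zeta n}\}$. By Lemma 2.2,
$$A_n\subset2e^{\zeta n/2}K+B(0,e^{-n}).$$
By (2.2), $A_n$ is covered by $e^{N_n}$ balls of radius $2e^{-n}$, where $N_n=N(\frac12e^{-(1+\zeta/2)n})$. The lower and upper limits of $n^{-1}\log^+N_n$ are $(1+\zeta/2)\underline\beta$ and $(1+\zeta/2)\overline\beta$.

The set in part 1 lies in $\bigcup_m\bigcap_{n\ge m}A_n$. The lower and upper box orders of each intersection are bounded by these two limits.

The set in part 2 lies in $\bigcap_m\bigcup_{n\ge m}A_n$. For $s>(1+\zeta/2)\overline\beta$ we have $\sum_ne^{N_n}h_s(4e^{-n})<\infty$, so this set is $\mathcal H^{h_s}$-null. In both cases, let $\zeta\downarrow\xi$. ∎

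### 3.2 Frostman measures on level sets

**Lemma 3.2.** *Let $F_n\subset X$ be finite, nonempty and $r_n$-separated, with $\sum_n\max_{y\in F_n}\|y\|_X<\infty$. Let $\nu$ be the law of $\sum_nY_n$, where the $Y_n$ are independent and uniform on $F_n$. Then $\Lambda_\nu(r)\ge\log\#F_n$ whenever $r<r_n$.*

*Proof.* Condition on all terms except $Y_n$. At most one value of $Y_n$ puts the sum in a given set of diameter less than $r_n$. ∎

**Proposition 3.3.** *Suppose that both local orders at $0$ equal $\gamma\in(0,\infty)$, for $\|\cdot\|$ and for $\|\cdot\|_X$. Let $\gamma\le a\le b\le\infty$. There is a probability measure $\nu$ carried by $\{\underline{\rm ord}_\mu\le a,\ \overline{\rm ord}_\mu\le b\}$ such that*
$$\underline{\rm gr}\,\Lambda_\nu\ge f_\gamma(a),\qquad\overline{\rm gr}\,\Lambda_\nu\ge f_\gamma(b).$$

*Proof.* Put $\beta=2\gamma/(2+\gamma)$, so that $f_\gamma(\xi)=(1+\xi/2)\beta$.

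**Step 1: Large separated sets near the origin.** Let $N_X$ be the analogue of $N$ for $\|\cdot\|_X$. By Lemma 2.3, both $N(\delta)$ and $N_X(\delta)$ are $\delta^{-\beta+o(1)}$. For each fixed integer $m\ge1$, it follows that
$$N(\delta^{1+1/m})-N_X(\delta)\ge\delta^{-\beta}\tag{3.1}$$
for all small $\delta$. We may therefore choose a nondecreasing sequence $m_n\to\infty$, $n\ge n_0\ge1$, such that (3.1) holds with $m=m_n$ for all $\delta\le e^{-n}$.

For such $\delta$, take a largest $\delta^{1+1/m_n}$-separated subset of $K$. Cover $K$ by $e^{N_X(\delta)}$ balls of radius $\delta$ for $\|\cdot\|_X$, centered in $K$. One of these balls contains at least $\exp(\delta^{-\beta})$ points of the subset. Subtracting its center, we obtain a $\delta^{1+1/m_n}$-separated set
$$D_n(\delta)\subset\{y\in2K:\|y\|_X<\delta\},\qquad\log\#D_n(\delta)\ge\delta^{-\beta}.$$

**Step 2: A growth profile.** Let $a_n=\min(a,\sqrt{m_n})$ and $b_n=\min(b,\sqrt{m_n})$. Choose $n_0<n_1<\cdots$ recursively and set
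$$\rho_n=\max(na_n,\ n_kb_{n_k})\qquad(n_k\le n<n_{k+1}),$$
with $n_{k+1}$ so large that $\rho_n=na_n$ at $n=n_{k+1}-1$. Then $\rho_n$ is nondecreasing and $a_n\le\rho_n/n\le b_n$, with equality on each side infinitely often. Hence
$$\liminf\rho_n/n=a,\qquad\limsup\rho_n/n=b,\qquad\rho_n/m_n=o(n).$$

**Step 3: The measure.** Put $\delta_n=e^{-n-\rho_n/2}$ and $F_n=n^{-2}e^{\rho_n/2}D_n(\delta_n)$. Every $y\in F_n$ satisfies
$$\|y\|_X<e^{-n},\qquad|y|\le2n^{-2}e^{\rho_n/2}.$$
The set $F_n$ is $r_n$-separated, with $r_n=n^{-2}e^{-n}\delta_n^{1/m_n}=e^{-n+o(n)}$. Let $\nu$ be given by Lemma 3.2. Then
$$\Lambda_\nu(r_n/2)\ge\exp\big(\beta(n+\rho_n/2)\big),$$
which gives both bounds on the growth of $\Lambda_\nu$.

Finally, let $x=\sum y_k$ with $y_k\in F_k$. Truncating the series at $k=n$ shows that $J_x(e^{-n})\le4e^{\rho_n/2}$. By Lemma 2.2,
$$\psi_x(2e^{-n})\le\psi_0(e^{-n})+8e^{\rho_n}.$$
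Since $\gamma\le a\le b$, we get $\underline{\rm ord}_\mu(x)\le a$ and $\overline{\rm ord}_\mu(x)\le b$. ∎

When the entropy is irregular, (3.1) can fail. We then recover it from several scales at once.

**Proposition 3.4.** *Suppose that $\|\cdot\|=\|\cdot\|_X$, and let $0<\xi<\infty$. There is a probability measure $\nu_\xi$ carried by $\{x:\overline{\rm gr}\,J_x^2\le\xi\}$ such that*
$$\underline{\rm gr}\,\Lambda_{\nu_\xi}\ge(1+\xi/2)\underline\beta,\qquad\overline{\rm gr}\,\Lambda_{\nu_\xi}\ge(1+\xi/2)\overline\beta.$$

*Proof.* For $j\ge1$, let $D_j$ be a largest $2^{-j-1}$-separated subset of $2K\cap B(0,2^{-j})$. The pigeonhole argument of Step 1 gives $N(2^{-j-1})\le N(2^{-j})+\log\#D_j$. Summing over $j$,
$$\max_{j\le n}\log\#D_j\ge\frac{N(2^{-n-1})-N(1/2)}n.\tag{3.2}$$

Let $\theta=\xi/(2+\xi)$, and apply Lemma 3.2 to $F_j=j^{-2}2^{\theta j}D_j$. The separations $r_j=j^{-2}2^{-(1-\theta)j-1}$ decrease, so $\Lambda_{\nu_\xi}(r_n/2)$ is at least the right side of (3.2). Since $1/(1-\theta)=1+\xi/2$, both growth bounds follow.

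Truncating the series at $j=n$ gives $J_x(C2^{-(1-\theta)n})\le4\cdot2^{\theta n}$ for every possible sum $x$, with $C$ depending only on $\theta$. Thus $\overline{\rm gr}\,J_x^2\le2\theta/(1-\theta)=\xi$. ∎

### 3.3 Proofs of Theorems B and C

**Proof of Theorem B.** After rescaling, we may assume that the weaker norm satisfies $\|\cdot\|\le\|\cdot\|_X$. Since $\psi_x\ge\psi_0$, every point has lower local order at least $\gamma$. The upper bounds follow from Lemma 2.3 and Proposition 3.1.

Let $\nu$ be given by Proposition 3.3. For $\xi<a$, the set $\{\underline{\rm ord}_\mu\le\xi\}$ has Hausdorff order at most $f_\gamma(\xi)<f_\gamma(a)$. It is therefore $\nu$-null by Lemma 2.1. For $\xi<b$, the same argument with packing orders shows that $\{\overline{\rm ord}_\mu\le\xi\}$ is $\nu$-null. Hence $\nu$ is carried by $E(a,b)$, and Lemma 2.1 gives both lower bounds. ∎

**Proof of Theorem C.** The inequality $\psi_x\ge\psi_0$ gives emptiness for $\xi<\overline\gamma$. Proposition 3.1 gives the upper bounds.

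Let $\xi\ge\overline\gamma$. By Lemma 2.2, $\nu_\xi$ is carried by $\{\overline{\rm ord}_\mu\le\xi\}$. Since $\overline\beta>0$, Proposition 3.1 and the packing part of Lemma 2.1 show that $\{\overline{\rm ord}_\mu\le\zeta\}$ is $\nu_\xi$-null for each $\zeta<\xi$. Thus $\nu_\xi$ is carried by $\overline E(\xi)$, and the lower bounds follow.

Now suppose that $y\in E(\xi)$. For any $z\in X$, Lemma 2.2 and (2.1) give
$$\psi_{y+z}(4\varepsilon)\le\psi_0(\varepsilon)+J_y(\varepsilon)^2+J_z(\varepsilon)^2\le3\psi_y(\varepsilon)+J_z(\varepsilon)^2.$$
In the same way, $\psi_y(4\varepsilon)\le3\psi_{y+z}(\varepsilon)+J_z(\varepsilon)^2$. So $y+z\in E(\xi)$ whenever $\overline{\rm gr}\,J_z^2<\xi$. For $0<\zeta<\xi$, the translate of $\nu_\zeta$ by $y$ is therefore carried by $E(\xi)$. Apply Lemma 2.1 and let $\zeta\uparrow\xi$. ∎

**Remark 3.5.** Let $d_k=2^{k!}$ and let $X$ be the Hilbert sum of the spaces $\mathbb R^{d_k}$. Let $\mu$ have independent coordinates, with standard deviation $1/d_k$ in the $k$-th summand. The $n$-th coordinate has standard deviation at most $2/n$, so comparison with the Wiener measure in $L^2$ gives $\psi_0=O(\varepsilon^{-2})$. The $k$-th summand alone gives $\psi_0(\frac12d_k^{-1/2})\ge cd_k$. Hence $\overline\gamma=2$.

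Suppose that $\overline{\rm ord}_\mu(x)<\zeta<\infty$. Put $\varepsilon_k=d_{k+1}^{-1/(2+\zeta)}$, so that $d_k=\varepsilon_k^{-o(1)}$. For large $k$ we have $x\in\varepsilon_k^{-\zeta/2}K+B(0,\varepsilon_k)$. The part of $x$ beyond the $k$-th summand then has norm at most $2\varepsilon_k$, whence $J_x(3\varepsilon_k)\le d_k\|x\|$. The same part of a $\mu$-random vector has mean square $o(\varepsilon_k^2)$, whence $\psi_0(\varepsilon_k)=O(d_k\log(1/\varepsilon_k))$. By Lemma 2.2, $\underline{\rm ord}_\mu(x)=0$. So $E(\xi)$ is empty for every finite $\xi\ge2$.

## 4 Multifractal analysis of the Wiener measure and of fractional Brownian motion

Lifshits and Simon [LSi] proved that, for $H\in(0,1)$ and $1\le p\le\infty$,
$$\lim_{\varepsilon\to0}-\varepsilon^{1/H}\log W^H\{\|x\|_p\le\varepsilon\}\in(0,\infty).\tag{4.1}$$
By (G1), it follows that for some $c>0$ and all small $r$,
$$\Lambda_{W^H}(r)\ge cr^{-1/H}.\tag{4.2}$$

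### 4.1 Proofs of Theorems A and D

We first approximate Hölder paths by mollification, a familiar device in the study of Gaussian priors (see [Cas]).

**Lemma 4.1.** *Let $\mu=W^G$. Every smooth function in $\Omega$ belongs to $\mathbb H$. If $x\in\Omega$ is $\alpha$-Hölder with $0<\alpha<G$, then, in every $L^p$ norm,*
$$J_x(\varepsilon)^2=O\big(\varepsilon^{2-(1+2G)/\alpha}\big).$$

*Proof.* Put $s=G+1/2$ and $[g]^2=\int|\hat g(\lambda)|^2|\lambda|^{2s}\,d\lambda$. The spectral representation of $B^G$ reads
$${\rm Var}\sum_ju_jB^G_{t_j}=c_G\int\Big|\sum_ju_j(e^{it_j\lambda}-1)\Big|^2|\lambda|^{-2s}\,d\lambda.$$
Let $g\in C_c^\infty(\mathbb R)$, and let $h=g-g(0)$ on $[0,1]$. Fourier inversion and the Cauchy–Schwarz inequality give
$$\Big|\sum_ju_jh(t_j)\Big|^2\le C[g]^2\,{\rm Var}\sum_ju_jB^G_{t_j}.$$
This means that $h\in\mathbb H$ and $|h|^2\le C[g]^2$.

Extend $x$ to a compactly supported $\alpha$-Hölder function on $\mathbb R$, and let $g_j$ be its mollification at scale $2^{-j}$. The $g_j$ have supports in a fixed interval, and
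$$\|g_j-x\|_\infty\le C2^{-j\alpha},\qquad\|g_j''\|_\infty\le C2^{j(2-\alpha)}.$$
The interpolation inequality $[g]\le C\|g\|_2^{1-s/2}\|g''\|_2^{s/2}$ gives $[g_j-g_{j-1}]\le C2^{j(s-\alpha)}$. Summing, we get $[g_j]\le C2^{j(s-\alpha)}$. Now approximate $x$ by $g_j-g_j(0)$, with $2^{-j\alpha}$ comparable to a small multiple of $\varepsilon$. ∎

**Proof of Theorems A and D.** By Lemma 4.1, $W^G$ has full support in $(\Omega,\|\cdot\|_\infty)$. By (4.1), Theorem B applies with $\gamma=1/G$ and the weaker norm $\|\cdot\|_p$. This proves part 1 of Theorem D, and $G=1/2$ gives Theorem A.

Let $\xi_H=(1+2G)/\min(G,H)-2$. Almost surely, $B^H$ is $\alpha$-Hölder for every $\alpha<H$. Lemmas 2.2 and 4.1, with $\alpha\uparrow\min(G,H)$, bound its upper local order by $\xi_H$.

If $H\ge G$, then $\xi_H=1/G$, which bounds the lower local order from below at every point. If $H<G$, then $f_\gamma(\xi_H)=1/H$. For $\xi<\xi_H$, the set $\{\underline{\rm ord}_\mu\le\xi\}$ has Hausdorff order less than $1/H$ by Proposition 3.1. It is $W^H$-null by (4.2) and Lemma 2.1. This proves part 2.

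For part 3, take $H=(1+2G)/(2+\xi)\le G$. The measure $W^H$ is carried by $E(\xi)$ by part 2, and by $\Omega^{\rm crit}$ by [FH, §4.1]. Thus (4.2) and Lemma 2.1 give the lower bound $1/H$. Part 1 gives the upper bound. ∎

From now on $\mu=W$, so that $|h|^2=\int_0^1h'^2$.

**Remark 4.2.** The pointwise identity proposed in [FH, §5.3] is false. Take $x(t)=t^\alpha$ with $0<\alpha<1/4$. If $\|h-x\|_\infty<\varepsilon$, then $h(\tau)>\varepsilon$ at $\tau=(2\varepsilon)^{1/\alpha}$, so $|h|^2\ge\varepsilon^2/\tau$. In the uniform norm, the lower local order at $x$ is therefore at least $1/\alpha-2>2$.

For $p<\infty$, replace $x$ by its chord on $[0,\tau]$, for any small $\tau$. The $L^p$ error is at most $\tau^{\alpha+1/p}$ and the energy is $O(\tau^{2\alpha-1})$. In $L^p$, the upper local order is therefore at most
$$\max\Big\{2,\ \frac{1-2\alpha}{\alpha+1/p}\Big\}<\frac1\alpha-2.$$

### 4.2 Proof of Theorem E in the uniform norm

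Put $H=2/(2+\xi)$, so that $1/H=1+\xi/2$. Type is countably stable, and it obeys two estimates that follow directly from its definition:

- If $A$ is covered by $e^{L_n}$ sets of diameter at most $r_n\to0$, then ${\rm typ}_\xi A\le\liminf L_nr_n^{1/H}$.
- If $\nu^*(A)>0$, then ${\rm typ}_\xi A\ge\liminf_{r\to0}r^{1/H}\Lambda_\nu(r)$.

In the uniform norm, $J_x(\varepsilon)^2$ is the energy of a taut string that starts at $0$ and follows $x$. Lifshits and Setterqvist [LSe] proved a law of large numbers for this energy when $x$ is Brownian. We adapt their combination of subadditivity and Gaussian concentration to rougher paths.

**Proposition 4.3.** *For $\xi>2$, there is $\kappa\in(0,\infty)$ such that $\varepsilon^\xi J_{B^H}(\varepsilon)^2\to\kappa$ almost surely.*

*Proof.* **Step 1: Free endpoints.** For an interval $I$, let
$$Q_I(x,\varepsilon)=\inf\Big\{\int_Ih'^2:\ h\text{ absolutely continuous},\ \sup_I|h-x|<\varepsilon\Big\}.$$
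This quantity depends only on the increments of $x$ and is superadditive in $I$.

Consider $B^H$ on $[0,\infty)$, and let $M_i$ be its $H/2$-Hölder constant on $[i,i+1]$. The $M_i$ are identically distributed and have all moments. Interpolate linearly on $[i,i+1]$ with mesh $1/k_i$, where $k_i=\lceil(2M_i)^{2/H}\rceil$. The error is at most $1/2$ and the energy on this interval is at most $k_i^2$. Hence $\mathbb E\,Q_{[0,n]}(B^H,1)\le Cn$.

The increments of $B^H$ are stationary and mixing. Kingman's theorem [Kin] and monotonicity in $T$ give
$$T^{-1}Q_{[0,T]}(B^H,1)\to\kappa=\sup_nn^{-1}\mathbb E\,Q_{[0,n]}(B^H,1)<\infty\quad\text{a.s.}$$
We have $\kappa>0$, because $Q_{[0,1]}(B^H,1)>0$ when $|B_1^H|>2$. By self-similarity, $\varepsilon^\xi Q_{[0,1]}(B^H,\varepsilon)$ has the law of $T^{-1}Q_{[0,T]}(B^H,1)$ with $T=\varepsilon^{-1/H}$. It therefore tends to $\kappa$ in probability.

**Step 2: Starting at zero.** Clearly $Q_{[0,1]}(x,\varepsilon)\le J_x(\varepsilon)^2$. Fix $\eta\in(0,1)$ and let $\tau=\varepsilon^{1+1/H}$. With probability tending to one, $|B^H|\le\eta\varepsilon$ on $[0,\tau]$. On this event, replace a competitor $h$ on $[0,\tau]$ by the segment from $0$ to $h(\tau)$. This gives
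$$J_{B^H}((1+2\eta)\varepsilon)^2\le Q_{[0,1]}(B^H,\varepsilon)+4\varepsilon^2/\tau.$$
Since $\varepsilon^2/\tau=\varepsilon^{-\xi/2}$ and $\eta$ is arbitrary, $\varepsilon^\xi J_{B^H}(\varepsilon)^2\to\kappa$ in probability.

**Step 3: Almost sure convergence.** Let $K^H$ be the Cameron–Martin unit ball of $W^H$, and let $g\in K^H$. Then $|g(t)-g(s)|\le|t-s|^H$. Since $H<1/2$, the covariance matrix of the increments of $B^H$ at mesh $1/k$ has absolute row sums at most $2k^{-2H}$. Therefore
$$\sum_{i=1}^k\Big(g\big(\tfrac ik\big)-g\big(\tfrac{i-1}k\big)\Big)^2\le2k^{-2H}.$$
Linear interpolation of $g$ at this mesh has error at most $k^{-H}$ and energy at most $2k^{1-2H}$. Thus $J_g(\varepsilon)^2\le C\varepsilon^{1-\xi/2}$ for $\varepsilon\le1$, uniformly on $K^H$. By (2.1), for fixed $\eta$,
$$\sup\{J_z(\eta\varepsilon):z\in\log(1/\varepsilon)K^H\}=o(\varepsilon^{-\xi/2}).\tag{4.3}$$

Let $A_\varepsilon=\{y:|\varepsilon^{\xi/2}J_y(\varepsilon)-\sqrt\kappa|\le\eta\}$. By Step 2, $W^H(A_\varepsilon)\ge1/2$ for small $\varepsilon$. By (G3) for $W^H$ and the Borel–Cantelli lemma, almost surely $B^H\in A_{1/n}+(\log n)K^H$ for all large $n$. Then (2.1) and (4.3) give, along $\varepsilon=1/n$,
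$$J_{B^H}((1+\eta)\varepsilon)\le(\sqrt\kappa+\eta+o(1))\varepsilon^{-\xi/2},\qquad J_{B^H}((1-\eta)\varepsilon)\ge(\sqrt\kappa-\eta-o(1))\varepsilon^{-\xi/2}.$$
Use the monotonicity of $J_{B^H}$ and let $\eta\downarrow0$ along a sequence. ∎

**Proof of Theorem E, part 1.** We have $\psi_0(\varepsilon)=O(\varepsilon^{-2})$ and $\xi>2$. Lemma 2.2, with $\eta$ arbitrarily small, therefore shows that
$$E^c(\xi)=\{x:\varepsilon^\xi J_x(\varepsilon)^2\to2c\}.$$
By (2.1), $\lambda E^c(\xi)=E^{\lambda^{2+\xi}c}(\xi)$ for $\lambda>0$. Dilation by $\lambda$ multiplies types by $\lambda^{1+\xi/2}$. So the formula holds with $\Theta_\xi={\rm typ}_\xi E^1(\xi)$.

Taking $R=1/\varepsilon$ in (2.3) gives $N(\delta)=O(1/\delta)$. Each point of $E^1(\xi)$ lies in $2\varepsilon^{-\xi/2}K+B(0,\varepsilon)$ for all small $\varepsilon$. Thus (2.2) and countable stability give $\Theta_\xi<\infty$.

By Proposition 4.3, $W^H$ is carried by $E^{\kappa/2}(\xi)$. Thus (4.2) gives $\Theta_\xi>0$. ∎

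### 4.3 Proof of Theorem E in the $L^2$ norm

We keep $H=2/(2+\xi)\in(0,1/2]$. We first describe $E^c(\xi)$ in coordinates. We then compute its type by the reverse water-filling rule of rate-distortion theory [Ber].

**Step 1: The level set in coordinates.** Let $\omega_k=(k-\frac12)\pi$ and $e_k(t)=\sqrt2\sin\omega_kt$, and write $x_k=\langle x,e_k\rangle$. Under $W$, the coordinates are independent with variances $\omega_k^{-2}$. Hence
$$-\log\int e^{-\theta\|y-x\|_2^2}\,dW(y)=\tfrac12\log\cosh\sqrt{2\theta}+\theta S_x(2\theta),\qquad S_x(u)=\sum_k\frac{\omega_k^2x_k^2}{\omega_k^2+u}.$$

We use two Tauberian theorems, of de Bruijn and Karamata [BGT, Theorems 4.12.9 and 1.7.4].

- For a random variable $Y\ge0$, we have $-\log\mathbb P(Y<\varepsilon^2)\sim c\varepsilon^{-\xi}$ as $\varepsilon\to0$ if and only if $-\log\mathbb Ee^{-\theta Y}\sim H^{-H}(1-H)^{H-1}c^H\theta^{1-H}$ as $\theta\to\infty$.
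- For a positive measure $V$ on $[0,\infty)$ and $A>0$, we have $\int(y+u)^{-1}dV(y)\sim Au^{-H}$ as $u\to\infty$ if and only if $V([0,y])\sim\frac{A\sin\pi H}{\pi(1-H)}y^{1-H}$ as $y\to\infty$.

By the first, $x\in E^c(\xi)$ if and only if $S_x(2\theta)\sim D\theta^{-H}$, where
$$D=H^{-H}(1-H)^{H-1}c^H-2^{-1/2}\mathbf 1_{\{\xi=2\}}>0.$$
By the second, applied to $V=\sum_k\omega_k^2x_k^2\,\delta_{\omega_k^2}$, this is equivalent to
$$\sum_{k\le n}\omega_k^2x_k^2\sim\sum_{k\le n}\omega_k^2\sigma_k^2,\qquad\text{where }\sigma_k^2=vk^{-1-2H},\quad v=2^{1+H}\pi^{-1-2H}D\sin\pi H.\tag{4.4}$$

Define
$$L_m=\sum_{k\le m}\log\frac{\sigma_k}{\sigma_m}\sim\Big(H+\frac12\Big)m,\qquad d_m^2=4\Big(m\sigma_m^2+\sum_{k>m}\sigma_k^2\Big)\sim\frac{2v(1+2H)}H\,m^{-2H}.$$
We will show that the type of $E^c(\xi)$ is
$$\Theta=\lim_mL_md_m^{1/H}=\Big(H+\frac12\Big)\Big(\frac{2v(1+2H)}H\Big)^{1/(2H)}.\tag{4.5}$$
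For $\xi=2$ we have $v=2\pi^{-2}(\sqrt{8c}-1)$, and for $\xi>2$ we have $v=\frac{2\sin\pi H}{\pi(1-H)}(\xi c/\pi^2)^H$. So (4.5) gives the two stated formulas.

**Step 2: Upper bound.** Fix $q>1$ and let $I_j=\{k:q^{j-1}<k\le q^j\}$. By (4.4), each $x\in E^c(\xi)$ satisfies
$$\sum_{k\in I_j}x_k^2\le q^3\sum_{k\in I_j}\sigma_k^2\tag{4.6}$$
for all large $j$. By countable stability, it suffices to cover a bounded set $A$ on which (4.6) holds for all $j\ge j_0$, with $j_0$ large.

Rogers [Rog] proved that, for $d\ge9$ and $R\ge1$, a Euclidean ball of radius $R$ in $\mathbb R^d$ is covered by $Cd^{5/2}R^d$ unit balls, with $C$ absolute. Let $m=\lfloor q^n\rfloor$. For $j_0\le j\le n$, cover the ball (4.6) by balls of radius $(q^3\#I_j)^{1/2}\sigma_m$. Since $\max_{I_j}\sigma_k\le q\min_{I_j}\sigma_k$, the number needed is at most
$$C(\#I_j)^{5/2}\prod_{k\in I_j}(q\sigma_k/\sigma_m).$$
Cover the finitely many earlier coordinates to accuracy $\sigma_m$ with $m^{O(1)}$ balls, and approximate the coordinates $k>m$ by zero.

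This covers $A$ by $\exp(L_m+m\log q+O(\log^2m))$ sets of diameter at most $q^{3/2}d_m$. Letting $n\to\infty$ and then $q\downarrow1$ gives ${\rm typ}_\xi E^c(\xi)\le\Theta$.

**Step 3: Lower bound.** Let $\nu$ be the law of $Z=\sum_k\sigma_kg_ke_k$, with independent standard normal $g_k$. Since $\mathbb E|Z_t-Z_s|^2\le C|t-s|^{2H}$, we may regard $\nu$ as a measure on $\Omega$. Put
$$P_m(x)=\sum_k\frac{x_k^2}{\max(\sigma_k,\sigma_m)^2}.$$
The strong law of large numbers for $g_k^2$ and summation by parts show that, almost surely, $Z$ satisfies (4.4) and $P_m(Z)=d_m^2/(4\sigma_m^2)+o(m)$. By Egorov's theorem, the last estimate is uniform on a Borel set $T\subset E^c(\xi)$ with $\nu(T)>0$.

Consider the measure $\lambda_m=e^{P_m/2}\nu$ on $L^2$. Up to a constant factor, it is the product of Lebesgue measure in the first $m$ coordinates and a centered Gaussian measure in the others. It is thus symmetric and log-concave.

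Let $U$ be closed with ${\rm diam}\,U\le d_m$. Then $\frac12U+\frac12(-U)$ lies in the closed ball $\overline B(0,d_m/2)$. Log-concavity and symmetry give
$$\lambda_m(U)\le\lambda_m\big(\overline B(0,d_m/2)\big)\le e^{d_m^2/(8\sigma_m^2)}\int e^{-\|x\|_2^2/(2\sigma_m^2)}\,d\lambda_m=e^{d_m^2/(8\sigma_m^2)-L_m}.$$
It follows that, uniformly in $U$,
$$\nu(U\cap T)\le e^{-\inf_TP_m/2}\lambda_m(U)\le e^{-L_m+o(m)}.$$
Since $d_{m+1}/d_m\to1$, the normalized restriction $\nu_T$ of $\nu$ to $T$ satisfies $\liminf_{r\to0}r^{1/H}\Lambda_{\nu_T}(r)\ge\Theta$. Hence ${\rm typ}_\xi E^c(\xi)\ge\Theta$, which proves (4.5) and completes the proof of Theorem E. ∎

## 5 Questions and open problems

### 5.1 Constants in the uniform norm

Our proof does not identify $\Theta_\xi$. It also excludes $\xi=2$, where the two terms in Lemma 2.2 have the same size.

**Question 5.1.** In the uniform norm, what is ${\rm typ}_2E^c(2)$? Is it strictly concave in $c$, as it is in $L^2$?

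### 5.2 Irregular Gaussian measures

Theorem C leaves the lower level sets undetermined when $\underline\gamma<\overline\gamma$.

**Question 5.2.** In that case, can ${\rm ord}_H\underline E(a)$ be expressed through the functions $N$ and $\psi_0$ alone?

### 5.3 Thermodynamic formalism

We have not treated the question on partition functions in [FH, §5.6]. The concavity in Theorem E suggests looking for such a formalism at the level of types.

**Question 5.3.** Is $c\mapsto{\rm typ}_2E^c(2)$ the Legendre transform of a free energy defined through covers by balls?
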